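\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Gt}{\widetilde{\G}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMe}{\mathbf{DM}^{\rm eff}}
\newcommand{\Nis}{{\rm Nis}}
\newcommand{\Ztr}{\Z_{\rm tr}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Cor}{Cor}
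\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Equivariant homotopy invariance and cancellation]
{Equivariant presheaves with transfers, their homotopy invariance and
cancellation for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite group action, presheaves with transfers, cancellation theorem,
Bredon motivic cohomology}
\subjclass[2020]{Primary 14F42; Secondary 14L30, 19E15}

\begin{abstract}
Let $G$ be a finite group whose order is invertible in a perfect field $k$.
We prove that a homotopy invariant presheaf with equivariant transfers on smooth
$G$-schemes has homotopy invariant Nisnevich cohomology. This was known when the
irreducible representations of $G$ over $k$ are one-dimensional. An example shows
that the condition on the order cannot be dropped.

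We deduce that Voevodsky's cancellation theorem holds for every representation
sphere of every such group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
This paper settles two questions about the motives of smooth varieties with an
action of a finite group. The first asks whether homotopy invariance passes from a
presheaf with equivariant transfers to its cohomology. The second asks whether
suspension by a representation sphere is fully faithful on effective equivariant
motives. For the trivial group, the answers are two theorems of Voevodsky
(see \cite{V1}, \cite{V2}, \cite{MVW}), on which the theory of motivic cohomology
is built.

\subsection{Equivariant homotopy invariance question}
Let $k$ be a perfect field and let $G$ be a finite group whose order is invertible
in $k$. Heller, Voineagu and {\O}stv{\ae}r \cite{HVO} introduced presheaves with
equivariant transfers on smooth $G$-schemes over $k$. They defined Bredon motivic
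cohomology as the hypercohomology of certain complexes of such presheaves in the
equivariant Nisnevich topology. Even the homotopy invariance of this cohomology
theory depends on the following.

\begin{ques}\label{ques:HI}
Let $F$ be a homotopy invariant presheaf with equivariant transfers. Are the
presheaves $H^i(-,F_{\Nis})$ homotopy invariant?
\end{ques}

A positive answer is given in \cite{HVO} under the assumption that all irreducible
representations of $G$ over $k$ have dimension one. This means that $G$ is abelian
and $k$ has enough roots of unity. The assumption allows one to fiber a smooth
$G$-scheme in curves, as Voevodsky's proof requires. There is no such fibration at
a fixed point whose tangent representation is irreducible of dimension two or more.
Homotopy invariance statements can also really fail for non-abelian groups. For
instance, Masuda and Petrie \cite{MP} found non-trivial equivariant vector bundles
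over representations of finite non-abelian groups.

Our first result answers Question~\ref{ques:HI} for all groups and with no
condition on roots of unity (see Theorem~\ref{thm:Local} and
Corollary~\ref{cor:Global}).

\begin{thm}\label{thm:Intro-1}
Let $k$ and $G$ be as above, and let $F$ be a homotopy invariant presheaf with
equivariant transfers. For every smooth $G$-scheme $X$ and every $i\ge0$, the map
\[
H^i(X,F_{\Nis})\to H^i(X\times\A^1,F_{\Nis})
\]
is an isomorphism.
\end{thm}

For $G=\Z/p$ in characteristic $p$, the conclusion fails already when $i=0$
(see Proposition~\ref{prop:Wild}).

\subsection{Equivariant cancellation and Bredon motivic cohomology}
Let $\DMe_G(k)$ be the triangulated category of effective $G$-equivariant motives
with integral coefficients. A finite-dimensional representation $V$ of $G$ over $k$
defines an object $T^V$ of this category, the motive of $V/(V\setminus0)$.

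\begin{ques}\label{ques:Canc}
Is the functor $-\otimes T^V$ fully faithful on $\DMe_G(k)$?
\end{ques}

The cancellation theorem of \cite{HVO} is confined to elementary abelian
$2$-groups. For the group of order two, it is used in \cite{HVO2} to represent
Bredon motivic cohomology in the stable equivariant motivic homotopy category.
To our knowledge, the question has remained open for other groups, including the
cyclic group of order three. A related result of Bachmann \cite{Bachmann} says that
representation spheres become invertible once one adds finite \'etale transfers and
inverts the trivial representation sphere. That result concerns the stabilized
category, while Question~\ref{ques:Canc} asks whether stabilization loses
information. We show that it does not.

\begin{thm}\label{thm:Intro-2}
Let $k$ and $G$ be as above. For every finite-dimensional representation $V$ of
$G$ over $k$, the functor $-\otimes T^V\colon\DMe_G(k)\to\DMe_G(k)$ is fully
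faithful.
\end{thm}

The two theorems give the suspension isomorphisms for the Bredon motivic
cohomology groups $H^i_G(X,\Z(W))$, whose definition is recalled in
\S~\ref{sec:Canc-main}.

\begin{cor}\label{cor:Intro-3}
For a smooth $G$-scheme $X$ and representations $V$ and $W$, the groups
$H^i_G(X,\Z(W))$ are homotopy invariant, and there are natural isomorphisms
\[
H^i_G(X,\Z(W))\simeq
H^{i+2\dim V}_G\bigl(X\times V,\,X\times(V\setminus0);\,\Z(W\oplus V)\bigr).
\]
\end{cor}

\vskip .2cm

{\sl Outline of the proofs:}
The main new ingredient is a rigidity theorem (Theorem~\ref{thm:Rigid}). Suppose
that $F$ vanishes locally wherever the inertia group is smaller than a given
subgroup $H$. We show that the stalk of $F$ at a point with inertia $H$ then depends
only on the $H$-fixed locus. In place of a fibration in curves, we move a section in
all normal directions at once. The homotopy is a system of equations built from an
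equivariant self-map of the normal representation, constructed in
\S~\ref{sec:Cov}. The group action can force some solutions of this system into
the boundary of a compactification. In \S~\ref{sec:Rigid}, we arrange that these
solutions stay constant, so that they can be discarded.

In \S~\ref{sec:HI}, we combine rigidity with isotropy separation, a method of
equivariant topology whose motivic form appears in \cite{GH}. This reduces
Theorem~\ref{thm:Intro-1} to Voevodsky's theorem. The same argument shows that
sheafification commutes with $\G_m$-loops, and cancellation for the trivial
representation follows from this and the appendix. In \S~\ref{sec:Canc}, we
pass to all representations by proving the analogue of Bachmann's invertibility
theorem for motives.

\section{Recollection of equivariant Nisnevich topology and transfers}
\label{sec:Recall}
This section fixes the notation and collects the basic facts from \cite{HKO} and
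\cite{HVO} which hold for all finite groups. Except in \S~\ref{sec:Wild}, the field
$k$ is perfect and $|G|$ is invertible in $k$. We let $\Sm^G$ be the category of
smooth quasi-projective $k$-schemes with $G$-action. Allowing all smooth separated
schemes would give the same sheaves. The group acts trivially on $\A^1$ and $\G_m$.

\subsection{Inertia groups and henselizations}
For $x\in X$, let $D_x\subseteq G$ be the stabilizer of the point $x$. The
{\sl inertia group} $I_x$ is the kernel of the action of $D_x$ on $k(x)$. The fixed
locus $X^H$ of a subgroup $H$ is smooth and closed, and $x\in X^H$ if and only if
$H\subseteq I_x$. Let $\Sm^G_{<m}$ consist of those $X$ all of whose inertia groups
have order less than $m$. Any object of $\Sm^G$ which maps to an object of
$\Sm^G_{<m}$ lies in $\Sm^G_{<m}$.

An equivariant \'etale map $Y\to X$ is a {\sl Nisnevich cover} if over every
$x\in X$ there is a point $y$ with $k(y)=k(x)$ and $D_y=D_x$. Sheaves and cohomology
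on $G$-schemes will refer to this topology.

A noetherian $G$-scheme is {\sl essentially smooth} if it is a cofiltered limit of
objects of $\Sm^G$ along affine maps. As $k$ is perfect, this includes the smooth
quasi-projective $G$-schemes over any extension field of $k$. We extend presheaves
and cohomology to such schemes by taking colimits. The {\sl stalk} of a presheaf
$P$ at $x$ is its value on
\[
X^h_{Gx}=G\times^{D_x}\Spec(\sO^h_{X,x}).
\]
The stalks detect isomorphisms of sheaves.

Let $q\colon X\to X/G$ be the quotient map. For $U$ \'etale over $X/G$, set
$q_*P(U)=P(X\times_{X/G}U)$. The stalk of $q_*P$ at $q(x)$ is the stalk of $P$ at
$x$. Hence $q_*$ commutes with sheafification and is exact on sheaves, and we get
\begin{equation}\label{eqn:Quot}
R\Gamma(X,P_{\Nis})\simeq R\Gamma_{\Nis}(X/G,(q_*P)_{\Nis}).
\end{equation}
In particular, $X$ has cohomological dimension at most $\dim X$, and its cohomology
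commutes with filtered colimits.

\begin{lem}\label{lem:Linear}
Let $X\in\Sm^G$ and let $x\in X$ satisfy $D_x=G$. Set $H=I_x$ and $L=k(x)$. Then
$X^h_{Gx}$ is equivariantly isomorphic to the henselization at the origin of
$\A^d_L\times_L\V$ for some $d$. Here $G$ acts on $\A^d_L$ through $L$, and $\V$ is
the affine space of a semilinear representation of $G$ over $L$ with $\V^H=0$.
\end{lem}
\begin{proof}
Let $(\sO,\fm)$ be the henselian local ring at $x$. Lift a separating transcendence
basis $t$ of $L^G/k$ to $\sO^G$ by averaging. By Hensel's lemma, the residue map
$\sO\to L$ has a unique section over $k(t)$. This section is equivariant by
uniqueness. Averaging again, we find an equivariant $L$-linear section of
$\fm\to\fm/\fm^2$. The resulting map $\Sym_L(\fm/\fm^2)\to\sO$ identifies $\sO$ with
the henselization at the origin. Finally, $(\fm/\fm^2)^H$ has a $G$-stable
complement, and it has a $G$-invariant basis by Galois descent.
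\end{proof}

\subsection{Presheaves with equivariant transfers}\label{sec:PST}
Let $\Cor(X,Y)$ be Voevodsky's group of finite correspondences, and set
$\Cor^G(X,Y)=\Cor(X,Y)^G$. These groups define an additive tensor category $\Cor^G$
with the same objects as $\Sm^G$. A {\sl presheaf with equivariant transfers} is an
additive presheaf of abelian groups on $\Cor^G$. The one represented by $X$ is
denoted by $\Ztr(X)$.

We shall call $F$ an {\sl HI presheaf} if it is a presheaf with equivariant
transfers such that $F(X)\simeq F(X\times\A^1)$ for all $X$. This class is closed
under subobjects, quotients and extensions. If $F$ is an HI presheaf, then so is
$F^Y:=F(-\times Y)$ for any $Y\in\Sm^G$. Moreover, $F(G\times^D-)$ is an HI presheaf
for any subgroup $D$. The last remark lets us assume $D_x=G$ in statements about the
stalk at $x$.

Suppose that $Z\to S$ and $Z\to Y$ are equivariant maps, where $S$ and $Y$ are
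essentially smooth and $Z\to S$ is finite and flat. They induce a homomorphism
$[Z]^*\colon F(Y)\to F(S)$. It is additive for disjoint unions, it commutes with
base change in $S$, and it is the usual pull-back when $Z=S$.

For a Nisnevich cover $Y\to X$, the \v{C}ech complex
\[
\cdots\to\Ztr(Y\times_XY)\to\Ztr(Y)\to\Ztr(X)\to0
\]
is an exact complex of sheaves. Indeed, the cover splits equivariantly over any
$G$-scheme which maps to $X$ and is finite over the henselization of an orbit. As in
\cite[Lectures~6, 13]{MVW}, this has the following consequences (see \cite{HVO}).
If $F$ has equivariant transfers, then so does $F_{\Nis}$, compatibly with
$F\to F_{\Nis}$. The sheaves with equivariant transfers form a Grothendieck
category, whose injective objects have no higher cohomology on any $X\in\Sm^G$.

We need Voevodsky's non-equivariant results in the following form.

\begin{thm}$($\cite[Theorem~13.8, Proposition~23.5]{MVW}$)$\label{thm:Voev}
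Let $F$ be a homotopy invariant presheaf with transfers over a perfect field. Let
$S$ be the henselization of a smooth scheme at a point, and let $C=\A^1$ or
$C=\G_m$. Then $F(S\times C)\simeq R\Gamma_{\Nis}(S\times C,F_{\Nis})$.
\end{thm}

The first of the cited results says that the presheaves $H^i(-,F_{\Nis})$ are
homotopy invariant, which is the case $C=\A^1$. The second says that the contraction
$F\mapsto F_{-1}$ commutes with sheafification. Applying it to $F$ and to these
presheaves gives the case $C=\G_m$.

\section{Equivariant self-maps of a representation}\label{sec:Cov}
Here we construct the maps which will replace monic polynomials in one variable.
Let $G$ act on a field $L\supseteq k$ with kernel $H$, and set $K=L^G$. Let $\V$ be
the affine space of a non-zero semilinear representation of $G$ over $L$ with
$\V^H=0$.

\begin{lem}\label{lem:Cov}
Assume that $K$ is infinite. For each subgroup $J\subseteq H$ with $\V^J\ne0$, let
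$\Sigma_J\subsetneq\V^J$ be a closed subset. Let $N\ge2|H|$ satisfy
$N\equiv1\pmod{|H|}$. Then there is a $G$-equivariant $L$-morphism
$\Psi\colon\V\to\V$ of degree $N$ with the following properties.
\begin{enumerate}
\item The homogeneous part $\Psi_N$ of degree $N$ vanishes only at the origin.
\item The scheme $Q=\Psi^{-1}(0)$ is finite \'etale over $L$ and contains $0$.
\item If $q\in Q\setminus\{0\}$ has inertia group $J$, then $q\notin\Sigma_J$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $V=\V(\ov L)$, and let $E$ be the $\ov L$-vector space of $H$-equivariant
polynomial maps $V\to V$ of degree at most $N$. By Galois descent, the
$G$-equivariant $L$-morphisms form a $K$-structure on $E$, so they are Zariski
dense. It therefore suffices to prove that a general element of $E$ has the
required properties.

For (1), consider the lines $\langle w\rangle\subseteq V$ with a given stabilizer
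$J\subseteq H$ acting by a given character $\chi$. They form a family of dimension
less than $\dim V^{J,\chi}$, where $V^{J,\chi}$ is the $\chi$-eigenspace. Choose a
form $f$ of degree $N$ with $f(w)=1$ which vanishes on the other lines in the orbit
of $\langle w\rangle$. For $u\in V^{J,\chi}$, the equivariant map
\[
v\mapsto\sum_{g\in H}f(gv)\,g^{-1}u
\]
takes the value $|J|u$ at $w$, because $\chi^N=\chi$. So the equation $\Psi_N(w)=0$
imposes at least $\dim V^{J,\chi}$ linear conditions on $E$. There are finitely many
pairs $(J,\chi)$, and hence (1) holds for general $\Psi$.

Next, let $v\in V$ have stabilizer $J$. The map
\[
E\to V^J\oplus\End_J(V),\qquad\Psi\mapsto(\Psi(v),d\Psi_v)
\]
is surjective. To see this, transport a given first order jet along the orbit of
$v$, interpolate by a polynomial map of degree at most $2|H|$, and average. Thus the
pairs $(v,\Psi)$ such that $v$ has stabilizer $J$ and $\Psi(v)=0$ form a vector
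bundle over an open subset of $V^J$. If it is non-empty, its total space has
dimension $\dim E$. Each of the conditions $\det d\Psi_v=0$ and $v\in\Sigma_J$
defines a proper closed subset of it. These subsets cannot dominate $E$. Since
$\Psi(0)\in V^H=0$, this proves (2) and (3).
\end{proof}

\section{Rigidity along the fixed locus}\label{sec:Rigid}
The whole of this section is devoted to the following result.

\begin{thm}\label{thm:Rigid}
Let $X\in\Sm^G$ and let $x\in X$ satisfy $D_x=G$. Set $H=I_x$ and $S=X^h_{Gx}$. Let
$F$ be an HI presheaf such that $F_{\Nis}$ vanishes on $\Sm^G_{<|H|}$. Then the
restriction map $F(S)\to F(S^H)$ is an isomorphism.
\end{thm}

\subsection{The set-up}
By Lemma~\ref{lem:Linear}, $S$ is the henselization at the origin of
$\W=\A^d_L\times_L\V$. The projection to $\A^d_L$ gives an equivariant retraction of
$S$ onto $S^H$, so the restriction map is surjective. We fix $\alpha\in F(S)$ with
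$\alpha|_{S^H}=0$ and prove that $\alpha=0$. We may assume that $n=\dim\V>0$.

We may also assume that $K=L^G$ is infinite. For if $K$ is finite, choose a prime
$r\nmid|G|$ and let $K_r$ be the union of the extensions of $K$ of $r$-power degree.
Then $L\otimes_KK_r$ is a field, and the argument below shows that $\alpha$ vanishes
on $S\otimes_KK_r$. It therefore vanishes over a finite subextension, and a transfer
shows that $\alpha$ is killed by a power of $r$. Two different primes $r$ give
$\alpha=0$.

The class $\alpha$ comes from an element, again denoted by $\alpha$, of $F(Y)$.
Here $\pi\colon(Y,y)\to(\W,0)$ is a connected affine equivariant \'etale neighborhood
such that $y$ is fixed by $G$ and $k(y)=L$. Let $i\colon S\to Y$ be the canonical
map. Let $\ov Y$ be the normalization of $\W$ in the function field of $Y$. Then $Y$
is open in $\ov Y$, and $\pi$ extends to a finite equivariant map
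\[
\pi=(z,v)\colon\ov Y\to\A^d_L\times_L\V.
\]
Let $B=\ov Y\setminus Y$, with ideal $I_B$. Set $Y^{\circ}=Y\setminus v^{-1}(0)$. The
inertia groups on $Y^{\circ}$ are proper subgroups of $H$, and hence
\begin{equation}\label{eqn:Yo}
F_{\Nis}(Y^{\circ})=0.
\end{equation}

\subsection{Separation of the boundary}
For a subgroup $J\subseteq H$ with $\V^J\ne0$, consider the closed subscheme
$T_J=v^{-1}(\V^J)$ of $\ov Y$. Set
\[
B_J=\ov{T_J\cap Y}\setminus Y\qquad\text{and}\qquad
T'_J=T_J\setminus\ov{T_J\cap Y}.
\]
The open subscheme $T'_J$ of $T_J$ is supported in $B$. We fix $c\ge1$ such that
$I_B^c$ vanishes on all the schemes $T'_J$.

We have $\dim B_J<d+\dim\V^J$, so $\pi(B_J)$ is a proper closed subset of
$\A^d_L\times_L\V^J$. We claim that after a change of coordinates, each set
\[
\Sigma_J:=\{w\in\V^J\mid(0,w)\in\pi(B_J)\}
\]
is a proper closed subset of $\V^J$. Choose a linear form on $\V$ which does not
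vanish identically on any non-zero $\V^J$, and let $f$ be the product of its
$G$-translates. The self-map $(a,w)\mapsto(af(w),w)$ of $\A^d_L\times_L\V^J$ is
dominant. So for general $a\in K^d$, the graph of $af$ over $\V^J$ is not contained
in $\pi(B_J)$ for any $J$. We replace $z$ by $z-af(v)$. This composes $\pi$ with an
equivariant automorphism of $\W$ fixing the origin, and the claim follows.

Let $A$ be the henselization of $\A^d_L$ at the origin. We regard $S$ as an
$A$-scheme by means of $z$, so that $S^H\simeq A$. A subscript $A$ will denote base
change along $A\to\A^d_L$. The closed subscheme $v^{-1}(0)$ of $\ov Y_A$ is finite
over the henselian scheme $A$. We can thus write it as $\Gamma\amalg\Gamma'$, where
$\Gamma\simeq S^H$ is the connected component through $y$.

The point $y$ lies neither on $B_A$ nor on $\Gamma'$. Taking a product of
translates, we find a $G$-invariant function
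\[
h\in I_B^c\,\sO(\ov Y_A)\cap I_{\Gamma'}\qquad\text{with}\qquad h(y)\ne0.
\]
The element $u=h^2$ satisfies an equation
\begin{equation}\label{eqn:Integral}
u^s+a_1u^{s-1}+\cdots+a_s=0,\qquad a_j\in\sO(A)[v_1,\dots,v_n],
\end{equation}
where $v_1,\dots,v_n$ are linear coordinates on $\V$. Let $D$ be a positive integer
larger than the degrees of all $a_j$. Apply Lemma~\ref{lem:Cov} to the sets
$\Sigma_J$ and some $N>D$, to obtain $\Psi$ and $Q$.

The scheme $v^{-1}(Q)\subset\ov Y_A$ is finite over $A$, so its connected components
are local. Let $R$ be the union of those components which meet $B_A\cup\Gamma'$. It
is $G$-stable, it contains $\Gamma'$, and it is disjoint from $\Gamma$. Although $h$
was chosen before $\Psi$, we have the following.

\begin{lem}\label{lem:h-zero}
The function $h$ is zero on the scheme $R$.
\end{lem}
\begin{proof}
This holds on $\Gamma'$ by the choice of $h$. Any other component of $R$ lies over a
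point $q\in Q\setminus\{0\}$, and its closed point $b$ lies in $B$. Let $J$ be the
inertia group of $q$. Since $Q$ is reduced, the component maps to the scheme $T_J$.
We have $\pi(b)=(0,q)$ and $q\notin\Sigma_J$, so $b\notin B_J$. This means that
$b\in T'_J$. Being local, the whole component maps to $T'_J$, where $I_B^c$ vanishes.
\end{proof}

\subsection{The homotopy}
The pull-back of $h$ along the canonical map $S\to\ov Y_A$ is a unit. Hence
$\sigma:=(h^{-2}\Psi(v))|_S$ is an equivariant $L$-morphism $S\to\V$. It vanishes at
the closed point. Let
\[
\sZ\subset\ov Y_A\times_AS\times\A^1
\]
be the $G$-stable closed subscheme given by the $n$ equations
\begin{equation}\label{eqn:Homotopy}
\Psi(v)=t\,h^2\sigma.
\end{equation}
Here $v$ and $h$ come from the first factor, $\sigma$ from the second and $t$ from
the third.

\begin{lem}\label{lem:Homotopy}
There is a $G$-stable decomposition $\sZ=(R\times_AS\times\A^1)\amalg\sZ'$ such that
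$\sZ'$ is finite and flat over $S\times\A^1$ and maps into $Y$.
\end{lem}
\begin{proof}
Grade the polynomial ring $\sO(S\times\A^1)[v_1,\dots,v_n,u]$ by $\deg v_j=1$ and
$\deg u=D$. The forms of top degree in \eqref{eqn:Integral} and in
$\Psi(v)-tu\sigma$ are $u^s$ and $\Psi_N(v)$. By Lemma~\ref{lem:Cov}(1), the ideal
they generate contains all monomials of large degree. The quotient of the polynomial
ring by these equations is therefore a finite $\sO(S\times\A^1)$-module. Since
$\sO(\sZ)$ is finite over this quotient, $\sZ$ is finite over $S\times\A^1$.

Set $R'=R\times_AS\times\A^1$. It is a closed subscheme of $\sZ$ by
Lemma~\ref{lem:h-zero}. In a neighborhood of $R'$ in the ambient scheme, its ideal
$I$ is generated by the components of $\Psi(v)$, and $h\in I$. So the equations
\eqref{eqn:Homotopy} generate $I$ modulo $I^2$. By Nakayama's lemma, they generate
$I$ near $R'$. Hence $R'$ is also open in $\sZ$. Let $\sZ'$ be its complement.

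At a point of $\sZ$ lying over $B$ we have $h=0$, and therefore $\Psi(v)=0$. Such a
point belongs to $R'$. Thus $\sZ'$ is contained in $Y_A\times_AS\times\A^1$, which is
smooth of relative dimension $n$ over $S\times\A^1$. There it is locally defined by
$n$ equations and has finite fibers, so it is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rigid}]
For $t=0,1$, let $\sZ'_t$ be the fiber of $\sZ'$, a finite flat $S$-scheme. Since
$\sigma$ vanishes at the closed point of $S$, the closed fiber of $\sZ'_t$ is the
closed fiber of $v^{-1}(Q)\setminus R$. It consists of the reduced point $y$ and of a
finite scheme contained in $Y^{\circ}$. As $S$ is henselian, we get $G$-stable
decompositions
\[
\sZ'_t=\Delta_t\amalg R_t,
\]
where $\Delta_t\simeq S$ is the component through $y$ and $R_t$ maps into
$Y^{\circ}$.

The graph of $i$ solves \eqref{eqn:Homotopy} for $t=1$, by the definition of
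$\sigma$, so it equals $\Delta_1$. On the other hand, $\Delta_0=\Gamma\times_AS$ is
the graph of a map which factors through $S^H\to Y$. Hence $[\Delta_0]^*\alpha=0$.
Homotopy invariance gives $[\sZ'_1]^*\alpha=[\sZ'_0]^*\alpha$, and so
\[
i^*\alpha=[R_0]^*(\alpha|_{Y^{\circ}})-[R_1]^*(\alpha|_{Y^{\circ}})\quad\text{in }F(S).
\]
We have $F(S)=F_{\Nis}(S)$, and $F\to F_{\Nis}$ commutes with transfers. The right
side therefore vanishes by \eqref{eqn:Yo}.
\end{proof}

\section{Homotopy invariance of cohomology}\label{sec:HI}
We now prove Theorem~\ref{thm:Intro-1}, in a local form which also treats $\G_m$.
Throughout this section, $C$ denotes $\A^1$ or $\G_m$. Given a complex of presheaves
$P$ and a henselization $S=X^h_{Gx}$, we write
\[
\theta(P,S)\colon P(S\times C)\to R\Gamma(S\times C,P_{\Nis})
\]
for the natural map.

\subsection{The case of constant inertia}
\begin{lem}\label{lem:Const}
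Let $x\in X$ satisfy $D_x=G$, and set $H=I_x$ and $S=X^h_{Gx}$. Then $\theta(F,S^H)$
is a quasi-isomorphism for every HI presheaf $F$.
\end{lem}
\begin{proof}
Set $L=k(x)$ and $K=L^G$. By Lemma~\ref{lem:Linear}, we have $S^H=A_0\otimes_KL$,
where $A_0$ is the henselization of $\A^d_K$ at the origin. The formula
$F_L(U)=F(U\otimes_KL)$ defines a homotopy invariant presheaf with transfers on
smooth $K$-schemes. By \eqref{eqn:Quot}, we have to show that the conclusion of
Theorem~\ref{thm:Voev} holds for $F_L$ and $A_0$. The only issue is that $K$ may be
imperfect. Let $p$ be the exponential characteristic of $k$. As $p$ and $|G|$ are
coprime, it suffices to treat $F[1/p]$ and $F[1/|G|]$.

Suppose that $p$ is invertible on $F$. Let $K_1/K$ be a finite purely inseparable
extension. The projection $U\otimes_KK_1\to U$ and its transpose compose to
multiplication by $[K_1:K]$ in both orders. Hence $F_L(U)=F_L(U\otimes_KK')$, where
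$K'$ is the perfect closure of $K$. This base change does not alter the small
Nisnevich sites. We conclude by Theorem~\ref{thm:Voev} over $K'$.

Suppose that $|G|$ is invertible on $F$. Let $F^e(U)=F(G\times U)$, a
non-equivariant homotopy invariant presheaf with transfers over $k$. By transfer,
$F_L$ is a direct summand of the presheaf $U\mapsto F^e(U\otimes_KL)$. Push-forward
along a finite map is exact in the Nisnevich topology and commutes with the
sheafification of additive presheaves. We conclude by Theorem~\ref{thm:Voev} over
$k$, applied to $F^e$ and the underlying scheme of $S^H$.
\end{proof}

\subsection{The main theorem}
\begin{thm}\label{thm:Local}
Let $F$ be an HI presheaf, let $X\in\Sm^G$ and let $x\in X$. Then
$\theta(F,X^h_{Gx})$ is a quasi-isomorphism, for both $C=\A^1$ and $C=\G_m$.
\end{thm}
\begin{proof}
We use induction on $m=|I_x|$, for all $G$ and $F$ at once. We may assume that
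$D_x=G$. Set $H=I_x$ and $S=X^h_{Gx}$.

{\sl Step 1.} Assume that $F_{\Nis}$ vanishes on $\Sm^G_{<m}$. This is automatic if
$m=1$. By induction, the stalks of $F^C$ vanish at all points with inertia of order
less than $m$. Theorem~\ref{thm:Rigid} applied to $F^C$ gives
\begin{equation}\label{eqn:Step-1}
F(S\times C)\simeq F(S^H\times C).
\end{equation}

Let $U$ be a Nisnevich neighborhood of $x$ on which all inertia groups are contained
in $H$. Let $q$ and $q'$ be the quotient maps of $U\times C$ and $U^H\times C$, and
let $\iota\colon(U^H\times C)/G\to(U\times C)/G$ be the closed immersion. Consider
the restriction map
\[
(q_*F)_{\Nis}\to\iota_*(q'_*F)_{\Nis}.
\]
Outside the image of $\iota$, both stalks are zero. On the image, it is an
isomorphism on stalks by Theorem~\ref{thm:Rigid}, applied to the stabilizers of the
points. We use \eqref{eqn:Quot} and pass to the colimit over $U$, obtaining
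\[
R\Gamma(S\times C,F_{\Nis})\simeq R\Gamma(S^H\times C,F_{\Nis}).
\]
Together with \eqref{eqn:Step-1} and Lemma~\ref{lem:Const}, this proves the theorem
for such $F$.

{\sl Step 2.} Let $F$ be arbitrary, and let $F_{\Nis}\to I^{\bullet}$ be an injective
resolution by sheaves with equivariant transfers. Let $\sU$ be a set of
representatives of the isomorphism classes in $\Sm^G_{<m}$. For $Y\in\Sm^G$, set
\[
E^{a,b}(Y)=\prod_{U_0,\dots,U_a\in\sU}I^b(Y\times U_0\times\cdots\times U_a),
\qquad a,b\ge0.
\]
With the \v{C}ech differential in the first index, this is a double complex of
sheaves with equivariant transfers. Its total complex $E$ receives a map from $F$,
and has the following three properties.
\begin{enumerate}
\item
The map $\theta(E,S)$ is a quasi-isomorphism. Indeed, the augmented \v{C}ech complex
of $I^b$ is exact for every Nisnevich cover. This property passes to $E^{a,b}$, which
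therefore has no higher cohomology on any object of $\Sm^G$.
\item
The cohomology presheaves of $E$ are HI presheaves. Indeed, the schemes
$Y\times U_0\times\cdots\times U_a$ lie in $\Sm^G_{<m}$. On this category
$R\Gamma(-,F_{\Nis})$ is homotopy invariant, by the induction hypothesis for
$C=\A^1$ and the Leray spectral sequence.
\item
The map $I^{\bullet}(Y)\to E(Y)$ is a quasi-isomorphism for $Y\in\Sm^G_{<m}$. Indeed,
we can assume that $Y\in\sU$, and then the diagonal of $Y$ contracts the augmented
\v{C}ech complex.
\end{enumerate}

Let $P$ be the cone of $F\to E$. It is bounded below. By (2) and (3), its cohomology
presheaves are HI presheaves whose sheafifications vanish on $\Sm^G_{<m}$. Step~1
applies to each of them. The hypercohomology spectral sequence then shows that
$\theta(P,S)$ is a quasi-isomorphism. By (1), the same holds for $\theta(F,S)$.
\end{proof}

\begin{cor}\label{cor:Global}
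Let $P$ be a complex of presheaves with equivariant transfers whose cohomology
presheaves are homotopy invariant. For every $X\in\Sm^G$, the natural map
\[
R\Gamma(X,(P^C)_{\Nis})\to R\Gamma(X\times C,P_{\Nis})
\]
is a quasi-isomorphism. In particular, $R\Gamma(-,P_{\Nis})$ is homotopy invariant,
and Theorem~\ref{thm:Intro-1} holds.
\end{cor}
\begin{proof}
For a single presheaf, this follows from Theorem~\ref{thm:Local} and the Leray
spectral sequence of $X\times C\to X$. The general case follows from the
hypercohomology spectral sequences, which converge because $X$ and $X\times C$ have
finite cohomological dimension.
\end{proof}

\subsection{Failure for wild actions}\label{sec:Wild}
The definitions of \S~\ref{sec:Recall} make sense when $|G|$ is not invertible in
$k$, but Theorem~\ref{thm:Intro-1} is then false.

\begin{prop}\label{prop:Wild}
Let $k$ be algebraically closed of characteristic $p>0$ and let $G=\Z/p$. There is an
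HI presheaf $F$ such that $F_{\Nis}$ is not homotopy invariant.
\end{prop}
\begin{proof}
The invariant units $F_0(X)=(\sO(X)^{\times})^G$ form an HI presheaf. Let
$F'(X)\subseteq F_0(X)$ be generated by the elements $\gamma^*u$, where $G$ acts
freely on $U$, $u\in F_0(U)$ and $\gamma\in\Cor^G(X,U)$. Then $F=F_0/F'$ is an HI
presheaf which vanishes on schemes with free action.

Let a generator of $G$ act on $X=\A^2$ by $(x,y)\mapsto(x,y+x^2)$. The action is free
where $x\ne0$. The unit $1+xt$ on $\{1+xt\ne0\}$ and the zero section on $\{x\ne0\}$
thus glue to an element of $F_{\Nis}(X\times\A^1)$. This element is zero at $t=0$. At
$t=1$, its stalk at the origin is the class of $1+x$ in $F(S)$, where $S$ is the
henselization of $X$ at the origin. We show that this class is not zero.

Let $\gamma\in\Cor^G(S,U)$, with $G$ acting freely on $U$. Each component of $\gamma$
is local, and its closed point gives a $k$-point of $U$. So $G$ permutes the
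components freely. It follows that every element of $F'(S)$ is a norm
$\prod_{g\in G}g(w)$ with $w\in\sO(S)^{\times}$. Such a norm is congruent to $w^p$
modulo $x^2$. But $1+x$ is not a $p$-th power in $\sO(S)/(x^2,y)=k[x]/(x^2)$.
\end{proof}

\section{Cancellation for representation spheres}\label{sec:Canc}
This section contains the proof of Theorem~\ref{thm:Intro-2}. We first treat the
trivial representation. We then show that for groups of prime power order, inverting
its sphere inverts all the other spheres.

\subsection{Effective motives and the trivial representation}
Start with the derived category of sheaves with equivariant transfers. The category
$\DMe_G=\DMe_G(k)$ is its quotient by the localizing subcategory generated by the
cones of the maps $\Ztr(X\times\A^1)\to\Ztr(X)$. Let $M(X)$ be the image of
$\Ztr(X)$, and let $C_*P=P(-\times\Delta^{\bullet})$ be the Suslin complex of a
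presheaf $P$. The following properties are formal consequences of
\S~\ref{sec:Recall} (see \cite{CD} and \cite[Lecture~14]{MVW}).
\begin{enumerate}
\item
$\DMe_G$ is a tensor triangulated category with $M(X)\otimes M(Y)=M(X\times Y)$, and
the objects $M(X)$ are compact generators.
\item
The map $P_{\Nis}\to(C_*P)_{\Nis}$ is an isomorphism in $\DMe_G$.
\item
If $R\Gamma(-,E)$ is homotopy invariant, then $\Hom(M(X),E[i])=\HH^i(X,E)$.
\item
Restriction to a subgroup and base change to a finite field extension are tensor
functors. Each has a two-sided adjoint $\Ind$ which satisfies the projection formula.
These functors come from the corresponding ones on correspondences.
\end{enumerate}
The cohomology presheaves of $C_*P$ are homotopy invariant. So
Corollary~\ref{cor:Global} yields
\begin{equation}\label{eqn:Hom}
\Hom_{\DMe_G}(M(X),P_{\Nis}[i])\simeq\HH^i(X,(C_*P)_{\Nis})
\end{equation}
for every presheaf with equivariant transfers $P$.

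For a representation $V$, let $T^V$ be the image of $\Ztr(V)/\Ztr(V\setminus0)$ in
$\DMe_G$. One has $T^{V\oplus W}\simeq T^V\otimes T^W$. Let $e\colon\G_m\to\G_m$ be
the constant map with value $1$, and let $\Gt$ be the direct summand of $\G_m$ given
by the idempotent $1-e$. Then $T^k\simeq\Gt[1]$.

\begin{prop}\label{prop:Trivial}
The functor $-\otimes\Gt$ is fully faithful on $\DMe_G$.
\end{prop}
\begin{proof}
The functor preserves direct sums and compact objects, so it is enough to consider
the groups $\Hom(M(X),M(Y)[i])$. Set $P=C_*\Cor^G(-,\Gt\otimes Y)$. By
\eqref{eqn:Hom} and Corollary~\ref{cor:Global} for $C=\G_m$, the group
$\Hom(\Gt\otimes M(X),\Gt\otimes M(Y)[i])$ is the $i$-th hypercohomology of $X$ with
coefficients in the sheafification of $U\mapsto P(\Gt\otimes U)$. By
Proposition~\ref{prop:Naive}, the natural map from $C_*\Ztr(Y)$ to this complex is a
quasi-isomorphism. We finish by using \eqref{eqn:Hom} once more.
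\end{proof}

The cyclic permutation of $(T^V)^{\otimes3}$ is the identity, since its matrix is a
product of elementary matrices in $SL_3(\Z)$. In particular, we can invert $\Gt$ by
passing to spectra (see \cite{CD}). We obtain a closed tensor triangulated category
$\DM_G$, and the tensor functor $\DMe_G\to\DM_G$ is fully faithful by
Proposition~\ref{prop:Trivial}. Hence the unit of $\DM_G$, and every invertible
object, has endomorphism ring $\Z$.

The next lemma uses a known trace computation (compare \cite{Campion}).

\begin{lem}\label{lem:Dual-inv}
If $T^V$ is dualizable in $\DM_G$, then it is invertible.
\end{lem}
\begin{proof}
Write $T=T^V$. The trace of its identity map is an integer. This integer is $1$, as
one sees by forgetting the action. Take the partial trace over the last factor of
$T^{\otimes3}$. The cyclic permutation gives the transposition of $T^{\otimes2}$, and
the identity gives the identity. So the transposition is the identity. By duality,
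this says that the composite $T\otimes T^{\vee}\to\Z\to T\otimes T^{\vee}$ of
evaluation and coevaluation is the identity. The composite in the other order is the
trace, which is $1$.
\end{proof}

\subsection{Duality for a torus with translation action}
Let $\ell$ be a prime which is invertible in $k$, and assume that $k$ contains the
group $\mu$ of all $\ell$-th roots of unity. Let $\T$ be the scheme $\G_m$ with $\mu$
acting by multiplication. For any $G$, let $\sH^G$ be the idempotent completion of
the quotient of $\Cor^G$ by $\A^1$-homotopy. We omit $G$ when it is trivial.

Let $\nu\colon\G_m\to\T$ be the transpose of the $\ell$-th power map. Consider the
morphisms
\[
\eta\colon\Gt\to\G_m\xrightarrow{\ \nu\ }\T\xrightarrow{\ \Delta\ }\T\otimes\T,
\qquad
\epsilon\colon\T\otimes\T\xrightarrow{\ x/y\ }\G_m\to\Gt
\]
in $\sH^{\mu}$.

\begin{lem}\label{lem:Torus}
The composites $(\epsilon\otimes1)(1\otimes\eta)$ and
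$(1\otimes\epsilon)(\eta\otimes1)$ are isomorphisms in $\sH^{\mu}$.
\end{lem}
\begin{proof}
The two composites differ by transpositions of factors and by the inversion of
$\Gt$, so we consider only the first. By Proposition~\ref{prop:Naive}, after a
transposition it has the form $\phi\otimes1_{\Gt}$ with $\phi\in\End_{\sH^{\mu}}(\T)$.

For a connected smooth affine scheme $U$, the degree and the norm identify
$\Hom_{\sH}(U,\G_m)$ with $\Z\oplus\sO(U)^{\times}$ (see \cite[Lecture~7]{MVW}). Thus
$\End_{\sH}(\G_m)$ consists of the pairs $(a,\lambda x^b)$ with $a,b\in\Z$ and
$\lambda\in k^{\times}$. Such a pair is a triangular endomorphism of $\Z\oplus\Gt$
with diagonal entries $a$ and $b$.

The substitution $(x,y)\mapsto(x,y/x)$ and descent along $\T\to\T/\mu$ identify
$\End_{\sH^{\mu}}(\T)$ with $\Hom_{\sH}(\T/\mu,\G_m)$. It follows that
$\End_{\sH^{\mu}}(\T)$ is the subring of $\End_{\sH}(\G_m)$ defined by
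$a\equiv b\pmod\ell$. An element of this subring with $a,b\in\{\pm1\}$ is invertible
in it. We may therefore forget the action.

In $\sH$, the class of $\nu$ is $(\ell,\pm x)$. So the restriction of $\nu$ to $\Gt$
is the inclusion. Our composite is then induced by the automorphism
$(x,t)\mapsto(x/t,t)$ of $\G_m^2$. The entry $a$ of $\phi$ comes from $t\mapsto1/t$
and equals $-1$. Up to a transposition, the entry $b$ is the component of this
automorphism on $\Gt^{\otimes2}$. There are no non-zero maps in $\sH$ from
$\Gt^{\otimes2}$ to $\Z$ or to $\Gt$, by Proposition~\ref{prop:Naive}. Taking this
component is therefore multiplicative, and we get $b=\pm1$.
\end{proof}

\subsection{Monomial representations}
We keep the assumption $\mu\subset k$. We call a representation $V=k^I$ of $G$
{\sl monomial} if it is given by a homomorphism from $G$ to the wreath product
$\mu\wr\mathfrak S_I$.

\begin{prop}\label{prop:Invert}
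Let $G$ be an $\ell$-group. Then $T^V$ is invertible in $\DM_G$ for every
representation $V$.
\end{prop}
\begin{proof}
Every representation is a summand of a multiple of the regular one, and a tensor
factor of an invertible object is invertible. So we may assume that $V=k^I$ is
monomial. We use induction on $n=|I|$, for all $\ell$-groups at once. The case $n=0$
is clear.

{\sl Step 1: a resolution.} For $\emptyset\ne J\subseteq I$, let $U_J\subset V$ be
the open set where the coordinates indexed by $J$ are invertible. Consider the
bounded complex
\begin{equation}\label{eqn:Resol}
K_r=\Ztr\Bigl(\coprod_{J_0\subsetneq\cdots\subsetneq J_r}U_{J_r}\Bigr),\qquad r\ge0,
\end{equation}
with the simplicial differential. We claim that it is a resolution of the sheaf
$\Ztr(V\setminus0)$.

Let $S$ be the henselization of an orbit. Every elementary correspondence $Z$ from
$S$ to $V\setminus0$ is local. Let $J(Z)$ be the set of coordinates which do not
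vanish at its closed point. Then $Z$ maps into $U_J$ exactly when
$J\subseteq J(Z)$. Before taking invariants, the augmented complex on $S$ is thus a
direct sum, over all $Z$, of the augmented chain complexes of the posets of non-empty
subsets of $J(Z)$. Coning with the largest element $J(Z)$ gives a contraction which
commutes with $G$. This proves the claim.

The projections $U_J\to\G_m^J$ are vector bundles and are compatible with the face
maps. So in $\DMe_G$ we can replace $U_J$ by $\G_m^J$ in \eqref{eqn:Resol}.

{\sl Step 2: permutation representations.} Let $G'$ be an $\ell$-group and let $J$ be
a non-empty $G'$-set with $|J|\le n$. Then $T^{k^J}$ is invertible. To check this, we
can assume that $J=G'/H$. The case $H=G'$ is clear. Otherwise $H$ is normal of index
$\ell$ in some subgroup $H'$, and
\[
k^J=\bigoplus_{\chi\colon H'/H\to\mu}\Ind_{H'}^{G'}\chi.
\]
The summands are monomial of dimension less than $n$, so the induction hypothesis
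applies.

Now apply Step~1 to $k^J$. In the terms whose chain ends with $J$, take the summand
$\Gt^{\otimes J}$ of $\G_m^J$ given by $(1-e)^{\otimes J}$. It is killed by the
projections to the smaller tori and by the augmentation. These summands therefore
form a direct summand of the augmented complex. So $T^{k^J}$ has a direct summand
$\Gt^{\otimes J}\otimes N$, where $N$ is a complex of motives of finite $G'$-sets.
After forgetting the action, $N$ is a shift of the chain complex of a simplex
relative to its boundary. The summand is therefore non-zero. Since
$\End(T^{k^J})=\Z$, it is the whole of $T^{k^J}$. We conclude that $\Gt^{\otimes J}$
is invertible in $\DM_{G'}$.

{\sl Step 3: duality.} Let $G'\subseteq G$ stabilize a non-empty subset
$J\subseteq I$, so that $G'$ maps to $\mu\wr\mathfrak S_J$. The rules $X\mapsto X^J$
and $\gamma\mapsto\gamma^{\otimes J}$ respect homotopies. They define a symmetric
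monoidal, non-additive functor $\sH^{\mu}\to\sH^{G'}$. It sends $\T$ to the torus
$\G_m^J$ with its monomial action, and it sends $\Gt$ to $\Gt^{\otimes J}$.

By Lemma~\ref{lem:Torus} and Step~2, the maps $\eta^{\otimes J}$ and
$\epsilon^{\otimes J}$ give a coevaluation and an evaluation between $M(\G_m^J)$ and
$M(\G_m^J)\otimes(\Gt^{\otimes J})^{-1}$, whose two triangular composites are
isomorphisms. Modify the evaluation so that one composite is the identity. The other
is then an invertible idempotent, hence also the identity. So $M(\G_m^J)$ is
dualizable in $\DM_{G'}$.

The functor $\Ind$ preserves dualizable objects, because it is a two-sided adjoint of
restriction and satisfies the projection formula. Each term of \eqref{eqn:Resol} is
isomorphic in $\DM_G$ to a finite sum of objects $\Ind_{G'}^GM(\G_m^J)$. It follows
that $M(V\setminus0)$ and $T^V$ are dualizable. Lemma~\ref{lem:Dual-inv} completes
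the induction.
\end{proof}

\subsection{The cancellation theorem}\label{sec:Canc-main}
We return to an arbitrary perfect field $k$ and an arbitrary group $G$ of invertible
order.

\begin{proof}[Proof of Theorem~\ref{thm:Intro-2}]
By compact generation, it is enough to show that the map
\begin{equation}\label{eqn:Canc}
\Hom(M(X),M(Y)[i])\to\Hom(M(X)\otimes T^V,M(Y)\otimes T^V[i])
\end{equation}
becomes bijective after tensoring with $\Z_{(\ell)}$, for every prime $\ell$. Let
$G'$ be a Sylow $\ell$-subgroup of $G$. Set $k'=k$ if $G'$ is trivial and
$k'=k(\mu_{\ell})$ otherwise.

The finite \'etale $G$-scheme $E=G/G'\times\Spec(k')$ has degree prime to $\ell$. The
composite of the transfer $\Z\to M(E)$ and the projection $M(E)\to\Z$ is
multiplication by this degree. After localization at $\ell$, the map \eqref{eqn:Canc}
is therefore a retract of the corresponding map for $X\times E$. By adjunction, the
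latter is the map \eqref{eqn:Canc} in $\DMe_{G'}(k')$.

If $G'$ is trivial, this map is bijective by Proposition~\ref{prop:Trivial}.
Otherwise, $\DMe_{G'}(k')$ is a full subcategory of $\DM_{G'}(k')$, in which $T^V$ is
invertible by Proposition~\ref{prop:Invert}. So the map is bijective in this case
too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Intro-3}]
Following \cite{HVO}, the Bredon motivic cohomology of weight $W$ is the Nisnevich
hypercohomology of the complex
\[
\Z(W)=C_*\bigl(\Ztr(\PP(W\oplus k))/\Ztr(\PP(W))\bigr)[-2\dim W].
\]
It is homotopy invariant by Corollary~\ref{cor:Global}. The complement of the origin
in $\PP(W\oplus k)$ is a line bundle over $\PP(W)$. Together with excision, this gives
$\Z(W)\simeq T^W[-2\dim W]$ in $\DMe_G$. By \eqref{eqn:Hom}, we get
\[
H^i_G(X,\Z(W))\simeq\Hom(M(X),T^W[i-2\dim W]).
\]
The motive of the pair $(X\times V,X\times(V\setminus0))$ is $M(X)\otimes T^V$. The
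suspension isomorphism now follows from Theorem~\ref{thm:Intro-2}.
\end{proof}

\section{Appendix: Invariant version of Voevodsky's homotopy}\label{sec:Appendix}
In \S~\ref{sec:Canc}, we used cancellation at the level of presheaves. This part of
the argument is due to Voevodsky \cite{V2}, and equivariant forms of it appear in
\cite{HVO}. We explain why it applies to the invariant correspondences of any finite
group.

\begin{prop}\label{prop:Naive}
For $X,Y\in\Sm^G$, the map
\[
1_{\Gt}\otimes-\colon\Cor^G(X\times\Delta^{\bullet},Y)\to
\Cor^G\bigl(\Gt\otimes(X\times\Delta^{\bullet}),\Gt\otimes Y\bigr)
\]
is a quasi-isomorphism.
\end{prop}
\begin{proof}
Let $Z\in\Cor(\G_m\times X,\G_m\times Y)$, and let $f_1$ and $f_2$ be the coordinates
on the two copies of $\G_m$. In \cite[\S~4]{V2}, a correspondence
$\rho_n(Z)\in\Cor(X,Y)$ is defined for all large $n$, by intersecting $Z$ with the
divisor of $(f_1^{n+1}-1)/(f_1^{n+1}-f_2)$. It is shown there that the following hold
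when $n$ is large with respect to the correspondences involved.
\begin{enumerate}
\item $\rho_n$ is additive, and $\rho_n((1-e)\otimes\gamma)=\gamma$.
\item $\rho_n$ commutes with pull-back along morphisms $X'\to X$.
\item $\rho_n(Z\otimes f)=\rho_n(Z)\otimes f$ for every morphism of smooth schemes $f$.
\end{enumerate}
It is also shown that the transposition of $\Gt\otimes\Gt$ is homotopic to the
inversion of one factor, and hence to $-1$. Let $\Theta$ be a homotopy from the
transposition to $-1$.

The group $G$ fixes $f_1$ and $f_2$. So $\rho_n$ takes invariant correspondences to
invariant correspondences. We work with normalized complexes, in which the cycles are
the simplices whose faces all vanish. If $1_{\Gt}\otimes\gamma$ is the boundary of a
simplex $Z$, then $\gamma$ is the boundary of $\rho_n(Z)$, by (1) and (2). This proves
injectivity on homology.

For surjectivity, let $\phi$ be a cycle in the target. Compose $1_{\Gt}\otimes\phi$
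on both sides with $\Theta$, using the same homotopy parameter. We obtain an
invariant homotopy whose faces vanish. At one end it is $1_{\Gt}\otimes\phi$. At the
other end it is the same correspondence with the two copies of $\Gt$ interchanged.
Apply $\rho_n$ with respect to the first copy, and project to the summand given by
the second. By (1), (2) and (3), the result is an invariant homotopy between $\phi$
and $1_{\Gt}\otimes\rho_n(\phi)$ whose faces vanish. These two cycles are therefore
homologous.
\end{proof}

\end{document}
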